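\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem,hyperref}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Pc}{\mathcal P}
\newcommand{\W}{\mathcal W}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\CW}{\mathcal{CW}}
\newcommand{\SCW}{\mathcal{SCW}}
\newcommand{\Law}{\mathscr L}
\newcommand{\FP}{\mathbf{FP}}
\newcommand{\pp}{\mathrm{pp}}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

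\begin{document}

\title{A direct proof that all adapted topologies are equal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Backhoff--Bartl--Beiglb\"ock--Eder \cite{BBBE} proved that the adapted
topologies on laws of discrete-time processes coincide. Pammer \cite{Pa} gave a
proof by compactness and extended the result to one-sided causal convergence
and to Markov processes of any order. This note contains an elementary proof of
the extended theorem. Each of the topologies controls the mean error of
one-step predictions, and these errors bound the cost of an explicit bicausal
coupling. The argument needs no compactness, gluing or measurable selection.
It also recovers the known descriptions of the adapted weak topology for
general filtrations.

\medskip
\noindent\emph{keywords:} adapted weak topology; bicausal couplings; Markov
processes
\end{abstract}

\maketitle

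\section{Introduction}\label{sec:intro}

Two processes can have nearly the same law and still offer an observer very
different information about their future. Adapted topologies refine weak
convergence so as to tell such processes apart. Fix $N\in\N$, $p\in[1,\infty)$
and Polish metric spaces $\X_1,\dots,\X_N$. We denote all metrics by $d$, and
give finite products, such as the path space $\X:=\prod_{t=1}^N\X_t$, the metric
$d^p(x,y):=\sum_t d^p(x_t,y_t)$. For a Polish metric space $S$, the set $\Pc(S)$
of Borel probabilities carries the weak topology, and the set $\Pc_p(S)$ of those
with finite $p$-th moment carries the Wasserstein distance $\W_p$. We write
$\mu(f):=\int f\,d\mu$.

That the different adapted topologies agree on $\Pc_p(\X)$ is the main result
of \cite{BBBE}. Pammer \cite{Pa} strengthened it and found a shorter proof,
which builds on three substantial earlier results: the compactness theorem for
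filtered processes \cite[Theorem 1.7]{BBP}, the continuity of conditionally
independent products \cite[Theorem 4.1]{Ed}, and, for optimal stopping,
\cite[Lemma 7.5]{BBBE}. It also requires the gluing of causal couplings. A
continuous-time counterpart is developed in \cite{BBPSZ}.

Our aim is to prove Pammer's version, Theorem \ref{thm:main} below, without
these tools. They are replaced by one recursive inequality,
\eqref{eq:recursion}. Apart from basic properties of conditional laws and weak
convergence, we use two textbook facts: bounded Lipschitz functions are dense
in $L^1(\mu)$ for $\mu\in\Pc(S)$, and optimal stopping problems are solved by
backward induction.

\subsection{Filtered processes and causal couplings}

We adopt the framework of \cite{BBP,Pa}. A \emph{filtered process}
$\bX=(\Omega,\F,(\F_t)_{t=1}^N,\P,X)$ is a complete filtered probability space
together with an adapted process $X$ with paths in $\X$. We let $\F_0$ be
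trivial, fix $\hat x\in\X$, and assume that
\[
 m(\bX):=\E[d^p(\hat x,X)]<\infty .
\]
A second process will be written $\bY=(\Omega',\G,(\G_t)_{t=1}^N,\Q,Y)$. A
probability $\pi$ on $\F\otimes\G$ with marginals $\P$ and $\Q$ is \emph{causal}
from $\bX$ to $\bY$ if, for each $t$, it makes $\F_N$ and $\G_t$ conditionally
independent given $\F_t$. Equivalently,
\begin{equation}\label{eq:causal}
 \E_\pi[U\mid\F_t\otimes\G_t]=\E[U\mid\F_t]
 \quad\text{for all $t$ and all bounded $\F_N$-measurable $U$.}
\end{equation}
It is \emph{bicausal} if it is causal in both directions. Following
\cite{La,PP,BBP}, set
\[
 \CW_p^p(\bX,\bY):=\inf_{\pi\text{ causal}}\E_\pi[d^p(X,Y)],\qquad
 \AW_p^p(\bX,\bY):=\inf_{\pi\text{ bicausal}}\E_\pi[d^p(X,Y)].
\]
The space $\FP_p$ consists of the filtered processes modulo $\AW_p=0$. All
estimates below hold for arbitrary representatives.

\subsection{The topologies under consideration}

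The next five topologies on $\FP_p$ are the initial topologies of $m$ together
with the indicated maps. All spaces of measures in this list carry the weak
topology.

\begin{enumerate}[leftmargin=3.6em]
\item[(HK)] Let $\pp^0(\bX):=X$ and
$\pp^{j+1}(\bX):=(\Law(\pp^j(\bX)\mid\F_t))_{t=1}^N$. The Hoover--Keisler
topology $\tau^r_{\rm HK}$ of finite rank $r$ \cite{HK} uses the map
$\bX\mapsto\Law((\pp^j(\bX))_{j\le r})$. The finite ranks together generate
$\tau^\infty_{\rm HK}$.

\item[(A)] Aldous' topology $\tau_{\rm A}$ \cite{Al} uses
$\bX\mapsto\Law(\pp^1(\bX))$.

\item[(H)] Hellwig's topology $\tau_{\rm H}$ \cite{He} uses
$\bX\mapsto\Law(X_{1:t},\Law(X_{t+1:N}\mid\F_t))$ for $1\le t\le N$. For $t=N$
this is read as $\Law(X)$.

\item[(OS)] The optimal stopping topology $\tau_{\rm OS}$ \cite{BBBE} uses the
values $v_c(\bX):=\inf_\sigma\E[c_\sigma(X)]$. Here $\sigma$ ranges over the
$\{1,\dots,N\}$-valued stopping times, and each $c_t\in C_b(\X)$ depends on
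$x_{1:t}$ only. Backward induction gives $v_c(\bX)=\E[S_1^\bX]$, where
\begin{equation}\label{eq:snell}
 S_N^\bX:=c_N(X),\qquad S_t^\bX:=c_t(X)\wedge\E[S_{t+1}^\bX\mid\F_t].
\end{equation}

\item[(BLO)] If $\X_t=\R^d$ for all $t$, the topology $\tau^r_{\rm BLO}$ of
Bonnier--Liu--Oberhauser \cite{BLO} uses their higher rank expected signature
$\Phi_r$, which maps into a normed space. Again the finite ranks generate rank
$\infty$.
\end{enumerate}
Three more come from transport.
\begin{enumerate}[leftmargin=3.6em]
\item[(AW)] The metric $\AW_p$ induces the \emph{adapted weak topology}
$\tau_\AW$.
\item[(SCW)] The metric
$\SCW_p(\bX,\bY):=\CW_p(\bX,\bY)\vee\CW_p(\bY,\bX)$ induces $\tau_\SCW$.
\item[(CW)] In $\tau_\CW$, convergence $\bX^k\to\bX$ means
$\CW_p(\bX,\bX^k)\to0$.
\end{enumerate}

Replacing the metric of each $\X_t$ by $d\wedge1$ gives the versions of our
results without moment conditions.

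\subsection{A criterion for adapted weak convergence}

Fix $n\in\N\cup\{\infty\}$ and let $I_t:=\{s\in\N: t-n<s\le t\}$ be the window
of the last $n$ dates. In particular $I_0=\emptyset$.

\begin{definition}\label{def:markov}
A filtered process $\bX$ is \emph{Markov of order $n$} if
$\Law(X_{t+1}\mid\F_t)=\Law(X_{t+1}\mid X_{I_t})$ almost surely for all $t<N$.
These processes form the set $\FP_{p,n}^{\rm Markov}$. The topology
$\tau^n_{\rm Markov}$ on $\FP_p$ is generated by the maps
\begin{equation}\label{eq:T}
 \bX\mapsto\Law\big(X_{I_t},\Law(X_{t+1}\mid\F_t)\big)
 \in\Pc_p\big(\X_{I_t}\times\Pc_p(\X_{t+1})\big),\qquad 0\le t<N.
\end{equation}
\end{definition}

Every process in its natural filtration is Markov of order $\infty$.

\begin{remark}
The map for $t=0$ records $\Law(X_1)$. It is redundant if $N\ge2$ and is omitted
in \cite{Pa}. The preprint of \cite{Pa} displays the Markov property with $n+1$
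past states, but uses $n$ states in the topology and in the proofs. The latter
is the correct reading: if $\xi$ is a fair random sign, the maps \eqref{eq:T}
with $n=1$ do not distinguish $(\xi,0,\xi)$ from $(\xi,0,-\xi)$.
\end{remark}

A \emph{test} $(t,f,g)$ consists of a date $0\le t<N$ and bounded Lipschitz
functions $f\colon\X_{t+1}\to\R$ and $g\colon\X_{I_t}\to\R$, where $g$ is a
constant if $t=0$. Its \emph{prediction error} is
\[
 e_{t,f,g}(\bX):=\E\big|\E[f(X_{t+1})\mid\F_t]-g(X_{I_t})\big| .
\]
Everything rests on the following criterion. We state it for nets because
$\tau_{\rm OS}$ is not known in advance to be sequential.

\begin{proposition}\label{prop:criterion}
Let $\bX\in\FP_{p,n}^{\rm Markov}$ and let $(\bX^k)$ be a net in $\FP_p$ such
that
\begin{equation}\label{eq:star}
 m(\bX^k)\to m(\bX)\quad\text{and}\quad
 \limsup_k e_{t,f,g}(\bX^k)\le e_{t,f,g}(\bX)\ \text{ for every test.}
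 \tag{$*$}
\end{equation}
Then $\AW_p(\bX,\bX^k)\to0$.
\end{proposition}

The idea is as follows. Since $\bX$ is Markov, each $f$ admits a $g$ with small
prediction error, and by \eqref{eq:star} the same $g$ eventually works for
$\bX^k$. So if the two paths have been coupled closely up to time $t$, the
conditional laws of their next steps are close, and the coupling can be
continued.

From the criterion we obtain the theorem of \cite{Pa}, whose case $n=\infty$
contains that of \cite{BBBE}.

\begin{theorem}[All adapted topologies are equal]\label{thm:main}
For $n,r\in\N\cup\{\infty\}$, the topologies
\begin{equation}\label{eq:list}
 \tau^n_{\rm Markov},\quad\tau_{\rm H},\quad\tau_{\rm A},\quad\tau^r_{\rm HK},
 \quad\tau_{\rm OS},\quad\tau_\CW,\quad\tau_\SCW,\quad\tau_\AW
\end{equation}
have the same trace on $\FP_{p,n}^{\rm Markov}$. More generally, if a net in
$\FP_p$ converges to some $\bX\in\FP_{p,n}^{\rm Markov}$ in one of them, then it
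converges to $\bX$ in all of them.
\end{theorem}

The criterion also gives the companion theorem of \cite{Pa} on general
filtrations, in which the identity $\tau^{N-1}_{\rm HK}=\tau_\AW$ goes back to
\cite{BBP}. For its last sentence we quote the same three properties of $\Phi_r$
from \cite{BLO} as \cite{Pa} does.

\begin{theorem}\label{thm:general}
On all of $\FP_p$ we have $\tau^r_{\rm HK}=\tau_\SCW=\tau_\AW$ for $r\ge N-1$.
If $\X_t=\R^d$ for all $t$, then $\tau^r_{\rm BLO}=\tau^r_{\rm HK}$ for every
rank $r$.
\end{theorem}

\begin{remark}
Several ingredients have precedents. Forward induction along a stepwise
coupling is used for Lipschitz kernels in \cite{BBBW}, and together with Eder's
modulus of continuity \cite{Ed} in \cite{BPP,BLPW}. The closest argument is that
of Beiglb\"ock--Pammer--Posch \cite{BPP}, who bound the cost of the
Knothe--Rosenblatt coupling in terms of $\AW_p$. Our coupling combines stepwise
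maximal couplings, compare \cite{EP}, with the idea of block approximation from
\cite{BBP}. Stopping problems are used to detect conditional laws in
\cite[Section 7]{BBBE}. The simplification here comes from running the induction
under the one-sided condition \eqref{eq:star}, which takes a few lines to verify
for each topology.
\end{remark}

\section{Proofs}

Sections \ref{ssec:couplings}--\ref{ssec:postponed} contain the whole proof of
Theorem \ref{thm:main}. Section \ref{ssec:general} is needed only for Theorem
\ref{thm:general}. We abbreviate $\rho:=d\wedge1$.

\subsection{Bicausal couplings with a density}\label{ssec:couplings}

Given $\bX$ and $\bY$, put $\lambda:=\P\otimes\Q$. A \emph{step density at time
$t$} is an $\F_t\otimes\G_t$-measurable function $\ell\ge0$ with
\[
 \E_\lambda[\ell\mid\F\otimes\G_{t-1}]
 =\E_\lambda[\ell\mid\F_{t-1}\otimes\G]=1 .
\]
The constant $1$ is an example.

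\begin{lemma}\label{lem:bicausal}
If $\ell_1,\dots,\ell_N$ are step densities at times $1,\dots,N$, then
$\pi:=\ell_1\cdots\ell_N\,\lambda$ is a bicausal coupling.
\end{lemma}

\begin{proof}
The products $D_t:=\ell_1\cdots\ell_t$, with $D_0=1$, form a
$\lambda$-martingale for each of the filtrations $(\F\otimes\G_t)_t$ and
$(\F_t\otimes\G)_t$. Hence $\pi=D_t\lambda$ on $\F\otimes\G_t$ and on
$\F_t\otimes\G$. For $t=0$ this says that $\pi$ has marginals $\P$ and $\Q$. For
bounded $\F_N$-measurable $U$ and bounded $\F_t\otimes\G_t$-measurable $V$, it
gives
\[
 \E_\pi[UV]=\E_\lambda[UVD_t]
 =\E_\lambda\big[\E[U\mid\F_t]VD_t\big]=\E_\pi\big[\E[U\mid\F_t]V\big],
\]
where the middle equality holds because $\lambda$ is a product measure. This is
\eqref{eq:causal}, and the other direction is symmetric.
\end{proof}

\begin{lemma}\label{lem:step}
Let $f_0,\dots,f_J\colon\X_{t+1}\to[0,1]$ be Borel functions with sum $1$, such
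that $\{f_i>0\}$ has diameter at most $\eps$ for $i\ge1$. Put
$a_i:=\E[f_i(X_{t+1})\mid\F_t]$ and $b_i:=\E[f_i(Y_{t+1})\mid\G_t]$. Then there
is a step density $\ell$ at time $t+1$ with
\[
 \E_\lambda\big[\ell\,\rho(X_{t+1},Y_{t+1})\mid\F_t\otimes\G_t\big]
 \le\eps+a_0+\sum_i|a_i-b_i| .
\]
\end{lemma}

\begin{proof}
Fractions with denominator $0$ are read as $0$. Let
$\theta:=\sum_i(a_i-b_i)^+=\sum_j(b_j-a_j)^+$. The maximal coupling
\[
 \gamma_{ij}:=(a_i\wedge b_i)\mathbf 1_{i=j}
 +\frac{(a_i-b_i)^+(b_j-a_j)^+}{\theta}
\]
has row sums $a_i$, column sums $b_j$ and off-diagonal mass $\theta$. In
particular, $\gamma_{ij}=0$ if $a_ib_j=0$. Define
\[
 \ell:=\sum_{i,j}\gamma_{ij}\,
 \frac{f_i(X_{t+1})}{a_i}\,\frac{f_j(Y_{t+1})}{b_j}.
\]
Conditioning on $\F\otimes\G_t$ under $\lambda$ removes the last fraction.
Summing over $j$ then leaves $\sum_if_i(X_{t+1})\mathbf 1_{a_i>0}$, which equals
$1$ because $f_i(X_{t+1})=0$ almost surely on $\{a_i=0\}$. By symmetry, $\ell$ is
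a step density.

In the same way, the $(i,j)$-th summand has conditional expectation
$\gamma_{ij}$ given $\F_t\otimes\G_t$. The summands with $i=j\ge1$ vanish unless
$\rho(X_{t+1},Y_{t+1})\le\eps$. The others have total conditional mass
$\gamma_{00}+\theta\le a_0+\sum_i|a_i-b_i|$, and for them we use $\rho\le1$.
\end{proof}

\subsection{Comparison of the topologies}

The two lemmas of this subsection need no Markov property.

\begin{lemma}\label{lem:lower}
If a net $(\bX^k)$ converges to $\bX$ in one of the topologies \eqref{eq:list},
then \eqref{eq:star} holds.
\end{lemma}

\begin{proof}
Fix a test $(t,f,g)$, and write $e:=e_{t,f,g}$ and
$h(x):=f(x_{t+1})-g(x_{I_t})$. Thus
\[
 e(\bX)=\E\big|\E[h(X)\mid\F_t]\big| .
\]
Convergence of $m$ is part of the definition of $\tau_{\rm H}$, $\tau_{\rm A}$,
$\tau^r_{\rm HK}$ and $\tau_{\rm OS}$.

\emph{Markov.} The error $e(\bX)$ is the integral of the bounded continuous
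function $(x,\mu)\mapsto|\mu(f)-g(x)|$ against the law \eqref{eq:T}. Moreover,
$m(\bX)$ is the sum over all dates of the $p$-th moments, about
$\delta_{\hat x_{t+1}}$, of the second marginals of these laws. So $e$ and $m$
are continuous.

\emph{Hellwig.} For $t\ge1$ the same integrand works, with $g$ and $f$ regarded
as functions of $x_{1:t}$ and $x_{t+1:N}$. For $t=0$, the error $|\E[h(X)]|$ is a
continuous function of $\Law(X)$.

\emph{Aldous and Hoover--Keisler.} With $(\mu_s)_s:=\pp^1(\bX)$ we have
$e(\bX)=\E|\mu_t(h)|$ for $t\ge1$, and $e(\bX)=|\E[\mu_1(h)]|$ for $t=0$. So $e$
is continuous for $\tau_{\rm A}$, hence for the finer $\tau^r_{\rm HK}$.

\emph{Optimal stopping.} Take $c_{t+1}:=h$, $c_t:=0$ if $t\ge1$, and
$c_s:=\|h\|_\infty$ at all other dates. If $t=0$, then \eqref{eq:snell} gives
$e=|v_c|$. If $t\ge1$, it gives
\[
 v_c(\bX)=\E\big[0\wedge\E[h(X)\mid\F_t]\big].
\]
Hence $e=-v_c-v_{c'}$, where $c'$ is built from $-h$ in the same way. In both
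cases $e$ is continuous.

\emph{Transport.} As $\CW_p\le\SCW_p\le\AW_p$, it is enough to treat $\tau_\CW$.
If $\pi$ is causal from $\bX$ to $\bY$, then Jensen's inequality and
\eqref{eq:causal} yield
\[
 e(\bY)\le\E_\pi\big|\E_\pi[h(Y)\mid\F_t\otimes\G_t]\big|
 \le e(\bX)+\E_\pi|h(X)-h(Y)| .
\]
Therefore $e(\bY)\le e(\bX)+\mathrm{Lip}(h)\,\CW_p(\bX,\bY)$. Finally,
$|m(\bX)^{1/p}-m(\bY)^{1/p}|\le\CW_p(\bX,\bY)$ by Minkowski's inequality.
\end{proof}

The converse comparison is well known, see \cite{BBBE,BBP}. We include the
argument.

\begin{lemma}\label{lem:upper}
Each of the topologies \eqref{eq:list} is contained in $\tau_\AW$.
\end{lemma}

\begin{proof}
This is clear for $\tau_\CW$ and $\tau_\SCW$, and we have just seen that $m$ is
$\AW_p$-continuous. Let $\pi$ be bicausal. Let $U$ and $V$ be $\F_N$- and
$\G_N$-measurable variables in a Polish metric space, with finite $p$-th moments.
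By \eqref{eq:causal}, the conditional law of $(U,V)$ given $\F_t\otimes\G_t$ has
marginals $\Law(U\mid\F_t)$ and $\Law(V\mid\G_t)$. Hence
\[
 \E_\pi\big[\W_p^p\big(\Law(U\mid\F_t),\Law(V\mid\G_t)\big)\big]
 \le\E_\pi[d^p(U,V)] .
\]
Equip all spaces of measures with $\W_p$ for the moment. The inequality shows
that the maps in \eqref{eq:T} and (H) are $1$-Lipschitz for $\AW_p$. By induction
it also gives
\[
 \E_\pi\big[d^p(\pp^j(\bX),\pp^j(\bY))\big]\le N^j\,\E_\pi[d^p(X,Y)],
\]
so the maps in (A) and (HK) are Lipschitz as well. Passing to the coarser weak
topologies preserves continuity.

For (OS), \eqref{eq:snell} and \eqref{eq:causal} give, for $t<N$,
\[
 \E_\pi|S_t^\bX-S_t^\bY|
 \le\E_\pi|c_t(X)-c_t(Y)|+\E_\pi|S_{t+1}^\bX-S_{t+1}^\bY| .
\]
Thus $|v_c(\bX)-v_c(\bY)|\le\sum_t\E_\pi|c_t(X)-c_t(Y)|$. If $\bX$ is fixed and
$\E_\pi[d^p(X,Y)]\to0$, then the law of $(X,Y)$ tends weakly to that of $(X,X)$,
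so this bound tends to $0$.
\end{proof}

\subsection{Postponed proofs of the criterion and of Theorem \ref{thm:main}}
\label{ssec:postponed}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
Write $\rho_t(x,y):=\sum_{s\le t}\rho(x_s,y_s)$. For a filtered process $\bY$
let
\[
 \alpha_t(\bY):=\inf\E_\lambda\big[\ell_1\cdots\ell_t\,\rho_t(X,Y)\big],
\]
where the infimum runs over step densities for $\bX$ and $\bY$ at times
$1,\dots,t$. We show by induction that $\alpha_t(\bX^k)\to0$, starting from
$\alpha_0=0$.

Assume this for some $t<N$, and let $\eps>0$. Take a dense sequence $(z_i)$ in
$\X_{t+1}$ and Lipschitz functions $u_i\colon\X_{t+1}\to[0,1]$ that equal $1$ on
the ball $B(z_i,\eps/4)$ and $0$ outside $B(z_i,\eps/2)$. The Lipschitz functions
\[
 f_i:=u_i\prod_{j<i}(1-u_j)\quad(1\le i\le J),\qquad
 f_0:=\prod_{j\le J}(1-u_j)
\]
satisfy the assumptions of Lemma \ref{lem:step}. Fix $J$ so large that
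$\E[a_0]=\E[f_0(X_{t+1})]\le\eps$. By the Markov property, each $a_i$ is a
bounded Borel function of $X_{I_t}$. So there are bounded Lipschitz functions
$g_i$ with $\sum_ie_{t,f_i,g_i}(\bX)\le\eps$. Choose $L$ such that
$\sum_i|g_i(x_{I_t})-g_i(y_{I_t})|\le L\rho_t(x,y)$ for all $x,y\in\X$. None of
these choices involves $\bY$.

For any $\bY$, the triangle inequality gives
\[
 \sum_i|a_i-b_i|\le\sum_i|a_i-g_i(X_{I_t})|+L\rho_t(X,Y)
 +\sum_i|g_i(Y_{I_t})-b_i| .
\]
Given step densities $\ell_1,\dots,\ell_t$, integrate this against
$\ell_1\cdots\ell_t\,\lambda$. That measure has marginals $\P$ and $\Q$ by Lemma
\ref{lem:bicausal}, so the two sums on the right become sums of prediction
errors. Appending the step density of Lemma \ref{lem:step} and taking the
infimum over $\ell_1,\dots,\ell_t$, we obtain
\begin{equation}\label{eq:recursion}
 \alpha_{t+1}(\bY)\le(1+L)\,\alpha_t(\bY)+3\eps
 +\sum_{i=0}^Je_{t,f_i,g_i}(\bY).
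\end{equation}
By \eqref{eq:star}, $\limsup_k\alpha_{t+1}(\bX^k)\le4\eps$. As $\eps$ was
arbitrary, the induction is complete.

It remains to remove the truncation. For $K\ge1$ put
$\varphi_K(x):=(d^p(\hat x,x)-K)^+$. Then
\[
 d^p(x,y)\le2^p\big(K\rho_N(x,y)+\varphi_K(x)+\varphi_K(y)\big).
\]
Indeed, $d^p(x,y)\le\rho_N(x,y)$ if $\rho_N(x,y)<1$, and otherwise one uses
$d(x,y)\le2\max\{d(\hat x,x),d(\hat x,y)\}$. The function
$d^p(\hat x,\cdot)-\varphi_K$ is bounded and Lipschitz. Hence
$\alpha_N(\bX^k)\to0$ and $m(\bX^k)\to m(\bX)$ imply
$\E[\varphi_K(X^k)]\to\E[\varphi_K(X)]$. The couplings that define $\alpha_N$ are
bicausal by Lemma \ref{lem:bicausal}, so
\[
 \limsup_k\AW_p^p(\bX,\bX^k)\le2^{p+1}\E[\varphi_K(X)] .
\]
The right-hand side tends to $0$ as $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let a net converge to $\bX\in\FP_{p,n}^{\rm Markov}$ in one of the topologies
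\eqref{eq:list}. It satisfies \eqref{eq:star} by Lemma \ref{lem:lower}, so it
converges to $\bX$ in $\tau_\AW$ by Proposition \ref{prop:criterion}, and then in
all the other topologies by Lemma \ref{lem:upper}.
\end{proof}

\subsection{General filtrations}\label{ssec:general}

Let $\Z_N:=\X$ and, for $t<N$, let $\Z_t:=\Pc(\Z_{t+1})$ with the Prokhorov
metric, which is bounded. Call a filtered process $\bZ$ with paths in
$\prod_t\Z_t$ \emph{nested} if $Z_t=\Law(Z_{t+1}\mid\F_t)$ for $1\le t<N$. Such a
process is Markov of order $1$. Every $\bX$ has a \emph{nested lift} on its own
filtered space, determined by $Z_N:=X$. This is a variant of the nested
distributions of \cite{PP} and the information process of \cite{BBP}; see also
the Markovian lifts of \cite{BPS}.

\begin{lemma}\label{lem:nested}
Let $\bZ$ and the members of a net $(\bZ^k)$ be nested, with
$\Law(Z_1^k)\to\Law(Z_1)$ weakly. Then $\Law(Z_t^k)\to\Law(Z_t)$ weakly for all
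$t$. If also $\E[d^p(\hat x,Z_N^k)]\to\E[d^p(\hat x,Z_N)]<\infty$, then
$\AW_p(\bZ,\bZ^k)\to0$.
\end{lemma}

\begin{proof}
The first claim needs no moments. It follows by induction from
$\E[f(Z_{t+1})]=\E[Z_t(f)]$ for $f\in C_b(\Z_{t+1})$. For $n=1$ the prediction
errors of $\bZ$ are $|\E[f(Z_1)]-g|$ and $\E|Z_t(f)-g(Z_t)|$. These are weakly
continuous functions of the marginal laws, as are the moments of $Z_t$ for $t<N$.
So Proposition \ref{prop:criterion} applies.
\end{proof}

The next proof is a quantitative form of the martingale argument by which
\cite{Pa} shows that $\SCW_p$ separates points.

\begin{lemma}\label{lem:scw}
For every finite $r$ we have $\tau^r_{\rm HK}\subseteq\tau_\SCW$.
\end{lemma}

\begin{proof}
Let $\SCW_p(\bX,\bX^k)\to0$ along a sequence, so that $m(\bX^k)\to m(\bX)$.
Choose causal couplings $\pi^k$ from $\bX$ to $\bX^k$ and $\tilde\pi^k$ from
$\bX^k$ to $\bX$ whose costs tend to $0$. Let $U$ and $U^k$ be $\F_N$- and
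$\F_N^k$-measurable variables in a Polish space $S$. Write $U^k\approx U$ if the
law of $(U,U^k)$ tends weakly to that of $(U,U)$ under both sequences of
couplings. For any bounded compatible metric on $S$, this is equivalent to the
expected distance of $U$ and $U^k$ tending to $0$ under both. Thus $\approx$
passes to finite tuples, and $X^k\approx X$. By induction on the rank, it
suffices to prove
\begin{equation}\label{eq:stable}
 U^k\approx U\quad\Longrightarrow\quad
 \Law(U^k\mid\F_t^k)\approx\Law(U\mid\F_t).
\end{equation}

For continuous $f\colon S\to[0,1]$ put $M:=\E[f(U)\mid\F_t]$ and
$M_k:=\E[f(U^k)\mid\F_t^k]$. Then $\E[M_k^2]=\E[f(U^k)M_k]$, and
\eqref{eq:causal} gives $\E_{\pi^k}[MM_k]=\E_{\pi^k}[f(U)M_k]$. Consequently
\[
 \E_{\pi^k}[(M-M_k)^2]\le\E[M^2]-\E[M_k^2]+2\,\E_{\pi^k}|f(U)-f(U^k)| .
\]
The same holds under $\tilde\pi^k$ with $M$ and $M_k$ exchanged. When the two
inequalities are added, the second moments cancel, so both left-hand sides tend
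to $0$. This proves \eqref{eq:stable}, because $\Pc(S)$ is metrized by
$\sum_i2^{-i}|\mu(f_i)-\nu(f_i)|$ for a suitable sequence of such functions $f_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The nested lift of $\bX$ satisfies $Z_t=h_t(\pp^{N-t}(\bX))$ for the continuous
maps $h_N:=\mathrm{id}$ and $h_t(\mu_1,\dots,\mu_N):=(h_{t+1})_\#\mu_t$. If
$\bX^k\to\bX$ in $\tau^{N-1}_{\rm HK}$, Lemma \ref{lem:nested} therefore gives
$\AW_p(\bX,\bX^k)\le\AW_p(\bZ,\bZ^k)\to0$. With Lemma \ref{lem:scw} we get
\[
 \tau_\AW\subseteq\tau^{N-1}_{\rm HK}\subseteq\tau_\SCW\subseteq\tau_\AW .
\]
The higher ranks lie between $\tau^{N-1}_{\rm HK}$ and $\tau_\AW$ by Lemma
\ref{lem:upper}. This proves the first assertion.

For the second, we may take $r$ finite. We use the following properties of
$\Phi_r$ for $\X_t=\R^d$. They are Proposition 6, Theorem 4 and Proposition 8 of
\cite{BLO}, in the numbering and form used in \cite{Pa}:
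\begin{enumerate}[label=(\alph*)]
\item $\Phi_r$ is $\tau^r_{\rm HK}$-continuous;
\item $\Phi_r(\bX)$ determines $\Law((\pp^j(\bX))_{j\le r})$;
\item convergence $\bX^k\to\bX$ in $\tau^r_{\rm BLO}$ implies
$\Law(X^k)\to\Law(X)$ weakly.
\end{enumerate}
By (a), $\tau^r_{\rm BLO}\subseteq\tau^r_{\rm HK}$. Conversely, let a sequence
$(\bX^k)$ tend to $\bX$ in the pseudometrizable topology $\tau^r_{\rm BLO}$. As in
\cite{Pa}, it suffices to extract a subsequence with an $\AW_p$-limit $\bY$.
Indeed, then $\Phi_r(\bY)=\Phi_r(\bX)$ by (a), and by (b) the subsequence tends to
$\bX$ in $\tau^r_{\rm HK}$.

The extraction is a case of the compactness theorem of \cite{BBP}, which we now
derive from Lemma \ref{lem:nested}. Let $\bZ^k$ be the nested lifts. By (c), the
laws of $Z_N^k$ are tight. Suppose the laws of $Z_{t+1}^k$ are tight, and choose
compact sets $K_j$, $j\ge1$, that have mass at least $1-\eps4^{-j}$ under each of
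them. By Markov's inequality, $Z_t^k$ lies in the compact set
$\{\mu:\mu(K_j)\ge1-2^{-j}\text{ for all }j\}$ with probability at least
$1-\eps$. By induction the laws of $Z_1^k$ are tight, so along a subsequence they
converge to some $\nu$.

Let $\bZ$ be the Markov chain with $Z_1\sim\nu$ and
$\Law(Z_{t+1}\mid Z_{1:t})=Z_t$, in its completed natural filtration $(\G_t)$.
Lemma \ref{lem:nested} shows first that $Y:=Z_N$ has the law of $X$, and then
that there are bicausal couplings $\pi^k$ with $\E_{\pi^k}[d^p(X^k,Y)]\to0$. For
bounded Lipschitz $f$ on $\X_t$, \eqref{eq:causal} and the adaptedness of $X^k$
give
\[
 \E\big|f(Y_t)-\E[f(Y_t)\mid\G_t]\big|\le2\,\E_{\pi^k}|f(Y_t)-f(X_t^k)|\to0 .
\]
Hence $Y$ is adapted to $(\G_t)$ and defines the required limit $\bY\in\FP_p$.
\end{proof}

\end{document}
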